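# On the Optimal Remainder in Edgeworth Expansions for Generalized Urn Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decomposable statistic in a generalized urn model is a sum of independent random variables, conditioned on a second, integer-valued sum. The known remainders in its Edgeworth expansion contain the sum $\beta_s+\kappa_s$ of the two Lyapunov ratios, and an exponential term that restricts the parameters of the model. For log-concave and Pólya–Eggenberger models we replace these by $\beta_s+\beta_s^{1/s}\kappa_s^{1-1/s}$, for every order $s$, and show that this is best possible. The corresponding Berry–Esseen bound holds for log-concave models even when $\kappa_3$ is not small. As an application we expand the local probabilities of the chi-square and Dixon statistics for an arbitrarily large number of observations per cell.

## 1. Introduction.

Occupancy counts, goodness-of-fit statistics and sample sums can all be studied within one urn scheme. Let $\xi_1,\dots,\xi_N$ be independent non-negative integer random variables (r.v.s) with sum $\zeta$, and let $P\{\zeta=n\}>0$. A *generalized urn model* (GUM) is a vector of frequencies with distribution

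$$\mathcal L(\eta_1,\dots,\eta_N)=\mathcal L(\xi_1,\dots,\xi_N\mid\zeta=n).$$

A *decomposable statistic* (DS) is a sum $R_N=\sum_m f_m(\eta_m)$. The kernels $f_m$ may be random, provided they are independent of each other and of the frequencies. There are three classical examples.

**A. Sampling with replacement.** Here $\xi_m\sim Poi(\upsilon p_m)$ with $\sum p_m=1$, and the frequencies are multinomial.

**B. Sampling without replacement.** Here $\xi_m\sim Bi(\omega_m,\upsilon)$, and the population has size $\Omega=\sum\omega_m$.

**C. The Pólya–Eggenberger urn.** Here $\xi_m\sim NB(d_m,\upsilon)$ with $d_m>0$. We write $d=\sum d_m$ and $\rho=\upsilon/(1-\upsilon)$, so that $\operatorname{Var}\xi_m=d_m\rho(1+\rho)$.

We call a GUM *log-concave* if every $\xi_m$ has a log-concave distribution on an interval of integers. We call it *regular* if it is log-concave or of type C. Models A and B are log-concave, and so is C when all $d_m\ge1$.

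Asymptotic normality of a DS was studied by Morris (1975), Holst (1979) and Janson (2001). Rates of convergence were given by Quine and Robinson (1982), Mirakhmedov (1996) and Klein et al. (2019). Expansions of any order are due to Mirakhmedov, Jammalamadaka and Mohamed (2014), henceforth MJM. In the notation of Section 2, their Theorem 3.3 bounds the error by

$$C(\beta_s+\kappa_s+B^2e^{-M/8})$$

plus an integral of the characteristic function (ch.f.) over high frequencies, which plays the role of Cramér's condition. Here $\beta_s$ and $\kappa_s$ are the Lyapunov ratios of the kernels and of the $\xi_m$, $B^2=\operatorname{Var}\zeta$, and $M\le N$.

The closest work is Mirakhmedov (2026), which also allows several samples and infinitely many cells. For one sample with $E\zeta=n$ and $s=4,5$, it obtains the remainder $C(\beta_s+\kappa_s+Be^{-M/4})$, with a different numerical constant in the definition of $M$. It moves the start of the high frequencies to order $\min(\beta_3^{-1},\sqrt M)$, and its Berry–Esseen bound has the additional term $M^{-1/2}$. The bounds of both papers are useful only if $\kappa_3$ is small and $\ln B=O(M)$, and they are never smaller than $\kappa_s$.

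This paper has three aims. First, we determine the exact order of the remainder for regular models. It is

$$\ell_s=\beta_s^{1/s}(\beta_s+\kappa_s)^{1-1/s},$$

with no exponential term. In particular, the bound $C\beta_3$, familiar from independent summands, is false under every centering and scaling. Second, we free the Berry–Esseen bound from the condition that $\kappa_3$ be small. Third, we remove the upper restrictions on the sample size from the local expansion for $\sum\eta_m^2$ in symmetric models.

Section 2 treats the ch.f., Section 3 contains the main results and Section 4 the applications. Proofs are in the Appendix. Throughout, $s\ge3$ is an integer. Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $s$ and on the number $x_0$ below.

## 2. Bartlett's formula and the characteristic function of a DS.

Put

$$x=\frac{n-E\zeta}{B},\qquad \gamma=\frac1{B^2}\sum_m\operatorname{cov}(f_m(\xi_m),\xi_m),$$

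$$g_m=f_m(\xi_m)-Ef_m(\xi_m)-\gamma(\xi_m-E\xi_m),\qquad \sigma^2=\sum_mEg_m^2,$$

$$X_m=\frac{\xi_m-E\xi_m}B,\qquad Y_m=\frac{g_m}\sigma,\qquad \beta_j=\sum_mE|Y_m|^j,\qquad\kappa_j=\sum_mE|X_m|^j.$$

We assume that $B,\sigma>0$, that $\beta_s,\kappa_s<\infty$, and that $|x|\le x_0$. Then

$$\sum EX_m^2=\sum EY_m^2=1,\qquad\sum EX_mY_m=0.\tag{2.1}$$

The normalized statistic $S=(R_N-\sum Ef_m(\xi_m)-\gamma xB)/\sigma$ is distributed as $Y=\sum Y_m$ given $\zeta=n$.

Let $\psi_m(t,\tau)=Ee^{itY_m+i\tau X_m}$. For a set $I$ of cells put

$$\zeta_I=\sum_I\xi_m,\quad Y_I=\sum_IY_m,\quad Q_I=\max_jP\{\zeta_I=j\},\quad\Psi_I=\prod_I\psi_m,\quad D_I^2=\sum_I(1-|\psi_m|^2).$$

The subscript is omitted when $I$ contains all cells. The formula of Bartlett (1938) reads

$$\varphi(t):=Ee^{itS}=\frac{\Theta(t)}{\Theta(0)},\qquad\Theta(t)=\frac1{\sqrt{2\pi}}\int_{-\pi B}^{\pi B}e^{-i\tau x}\Psi(t,\tau)\,d\tau=\sqrt{2\pi}\,B\,E[e^{itY};\zeta=n].$$

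We use the formal expansion constructed in MJM. Let $\Gamma_j(t,\tau)$ be the homogeneous part of degree $j$ in the Taylor expansion of $\ln\Psi$ at the origin. Define polynomials $P_j,G_j,W_j$ by the formal identities

$$\exp\sum_{j\ge1}w^j\Gamma_{j+2}=\sum_{j\ge0}w^jP_j,\qquad G_j(t)=\frac{e^{x^2/2}}{\sqrt{2\pi}}\int P_j(t,\tau)e^{-i\tau x-\tau^2/2}d\tau,$$

$$\sum_{j\ge0}w^jG_j(t)\Big/\sum_{j\ge0}w^jG_j(0)=\sum_{j\ge0}w^jW_j(t).$$

Set $W=W_0+\dots+W_{s-3}$ and $\hat W(t)=e^{-t^2/2}W(t)$. Let $\mathbb W^{(s)}$ be the function that vanishes at $-\infty$ and has Fourier–Stieltjes transform $\hat W$. Thus $\mathbb W^{(3)}$ is the normal distribution function $\Phi$.

A star denotes symmetrization: $X^*=X-X'$ with $X'$ an independent copy of $X$. For centered $X$ we have $E|X^*|^3\le4E|X|^3$. Since $\xi_m^*$ is an integer, this gives $\kappa_3^{-1}\le2B$. Let $\tau_0$ be the largest $\tau\in[0.3/\kappa_3,\pi B]$ with

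$$\sum_mEX_m^{*2}\min(1,|\tau X_m^*|)\le1/8,\tag{2.2}$$

or $\tau_0=0.3/\kappa_3$ if there is none. Write $\Theta=\Theta_0+\Theta_1$, where $\Theta_0$ is the integral over $|\tau|\le\tau_0$ and $\Theta_1$ is the integral over $\mathfrak m=\{\tau_0<|\tau|\le\pi B\}$. With a small constant $c_0=c_0(s)\le 1/64$, put

$$T_s=\frac{c_0}{\beta_3+\min\{\kappa_3,(\beta_s\kappa_3^2)^{1/s}\}},\qquad M=\inf_{0.3/\kappa_3\le|\tau|\le\pi B}D^2(0,\tau),\qquad K=B\min\max_{i\le3}Q_{I_i}.$$

The last minimum is over all partitions of the cells into three sets $I_1,I_2,I_3$. Clearly $K\le B$.

**Proposition 2.1.** In any GUM, for $|t|\le1/(32\beta_3)$,

$$|\Theta_0(t)-\hat W(t)\Theta_0(0)|\le C\ell_s|t|e^{-ct^2}.$$

For $s=3$ the constants do not depend on $x_0$.

**Proposition 2.2.** In a regular GUM with $\kappa_3\le c$,

$$\int_{|t|\le T_s}\int_{\mathfrak m}\big|\Psi(t,\tau)-e^{-t^2/2}\Psi(0,\tau)\big|\,d\tau\,\frac{dt}{|t|}\le C\ell_s .$$

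The constants depend only on $s$.

## 3. Main results.

Put

$$\Delta^{(s)}=\sup_u|P\{S\le u\}-\mathbb W^{(s)}(u)|,\quad\chi(a,b)=\int_{a\le|t|\le b}\frac{|\varphi(t)|}{|t|}dt,\quad\bar\chi(a,b)=\int_{a\le|t|\le b}|\varphi(t)|\,dt.$$

**Theorem 3.1.** There exist constants $c$ and $C$ such that in every regular GUM with $\kappa_3\le c$,

$$\Delta^{(s)}\le C\ell_s+\chi(T_s,\ell_s^{-1}).$$

For $\kappa_3>c$ the bound $\Delta^{(s)}\le C(\beta_s+\kappa_s)$ is trivial, so no case covered by the earlier bounds on $\Delta^{(s)}$ is lost.

**Theorem 3.2.** The inequality

$$\Delta^{(3)}\le C\big(\beta_3+\beta_3^{1/3}\kappa_3^{2/3}\big)$$

holds in each of the following cases.

(a) The GUM is regular and $\kappa_3\le c$.

(b) The GUM is log-concave, $\max_mEX_m^2\le1-\delta$ and $BP\{\zeta=n\}\ge\delta$ for some $\delta>0$. Here $C$ depends only on $\delta$.

Both theorems are optimal, whatever the relative size of the two Lyapunov ratios.

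**Theorem 3.3.** Let $0<\beta,\kappa\le c$ and $\ell=\beta^{1/s}(\beta+\kappa)^{1-1/s}$.

(a) For $s=3$ there is a multinomial scheme with $x=0$ and non-random kernels such that $\beta_3\le\beta$, $\kappa_3\le\kappa$, and $R_N$ has an atom of mass at least $c\ell$.

(b) For each $s\ge3$ there is a multinomial scheme with $|x|\le1$ and random kernels such that $\beta_s\le\beta$, $\kappa_s\le\kappa$, and $\Delta^{(s)}\ge c\ell+\chi(T_s,\infty)$.

By (a), approximation by any other continuous distribution cannot improve the rate in Theorem 3.2. For arbitrary models we have the following sharpening of Theorems 3.3 and 3.4 of MJM.

**Theorem 3.4.** In any GUM with $\kappa_3\le c$, put

$$T=\min\{1/(32\beta_3),\sqrt M/2\},\qquad\mathcal E=\min\{Be^{-M/8},Ke^{-M/24}\}.$$

Then $\Delta^{(s)}\le C(\ell_s+\mathcal E)+\chi(T,\ell_s^{-1})$. If $R_N$ takes values in a lattice of step $h$, then at all points $u$ of the corresponding lattice of $S$,

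$$\Big|\frac\sigma hP\{S=u\}-\frac d{du}\mathbb W^{(s)}(u)\Big|\le C(\ell_s+\mathcal E)+\bar\chi(T,\pi\sigma/h).$$

If the GUM is regular, then $K\le2$ and $M\ge c\kappa_3^{-2}$.

The order of this cut-off $T$ is that of Mirakhmedov (2026). The new features are $\ell_s$, the factor $K$, and the arbitrary order $s$.

**Remark 3.1.** Regularity cannot be omitted from Theorem 3.2(a). Take $\xi_m=qa_m+b_m$ with independent $Bi(1,1/2)$ r.v.s $a_m,b_m$, an even $N$, an integer $2\le q\le\sqrt N$, $n=E\zeta$, and $f_m(\xi_m)=b_m$. Then $\beta_3$ and $\kappa_3$ are of order $N^{-1/2}$. But $R_N\equiv n\pmod q$, so $\Delta^{(3)}\ge cq/\sqrt N$.

**Remark 3.2.** The bound on $\max EX_m^2$ cannot be omitted from Theorem 3.2(b). In model A take $\upsilon=n$ and $p_1=1-\delta$, and let $f_1(y)$ be the indicator of $|y-np_1|\le\delta^{1/4}\sqrt n$. Let the other kernels be independent $N(0,1/(N-1))$ r.v.s that do not depend on $y$. As $n,N\to\infty$ and then $\delta\to0$, we have $\ell_3\to0$, while $S$ tends in law to $N(1,1)$.

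## 4. Applications

We choose $\upsilon$ so that $x=0$.

**4.1. Examples A, B and C.** In the three models $w_m=EX_m^2$ equals $p_m$, $\omega_m/\Omega$ and $d_m/d$, respectively. Put, respectively,

$$b^2=\frac1n,\qquad b^2=\frac1n+\frac1{\Omega-n},\qquad b^2=\frac1n+\frac1d.$$

The cumulant of order $j\ge2$ of $X_m$ is $O(w_mb^{j-2})$. This bounds the even moments, and the Cauchy–Schwarz inequality bounds the odd ones, giving $\kappa_s\le C(\sum w_m^{s/2}+b^{s-2})$. Theorem 3.1 therefore applies as soon as $\max w_m$ and $b$ are below a constant. No other relation between the parameters is needed.

Stirling's formula gives $BP\{\zeta=n\}\ge c$ in A and B, and in C when $d\ge1$. Hence Theorem 3.2(b) yields the following.

**Corollary 4.1.** Consider model A, model B, or model C with all $d_m\ge1$. If $\max w_m\le1-\delta$, then

$$\Delta^{(3)}\le C(\delta)\Big(\beta_3+\beta_3^{1/3}\big(\textstyle\sum w_m^{3/2}+b\big)^{2/3}\Big).$$

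In particular, for fixed $\delta$, the condition $\beta_3\to0$ alone implies asymptotic normality.

The cell probabilities need not tend to zero here. This removes, for these models, the requirement $\kappa_3\to0$ discussed in Remark 3.2 of Mirakhmedov (2026). For the particular case of the number of occupied cells, see Hwang and Janson (2008).

**4.2. The chi-square and Dixon statistics.** Let the $\xi_m$ be identically distributed, with $\omega_m\ge2$ in B and $d_m\ge1$ in C, and let $R_N=\sum\eta_m^2$. In A this is an affine function of Pearson's statistic, and in C it is Dixon's statistic. Put $v=\operatorname{Var}\xi_1$ and $\nu=N\min(1,v^2)$.

**Theorem 4.2.** If $\nu\ge C$, then at all points $u$ corresponding to integers $R_N\equiv n\pmod 2$,

$$\Big|\frac\sigma2P\{S=u\}-\frac d{du}\mathbb W^{(s)}(u)\Big|\le C\nu^{-(s-2)/2}.$$

In A the remainder is of order $(1/N+N/n^2)^{(s-2)/2}$, and tends to zero whenever $N\to\infty$ and $n^2/N\to\infty$. Corollary 4.1 of MJM allows unequal probabilities, but its remainder tends to zero only if $n=o(N^{3/2})$. In C we need no restriction on the spacing step $d_1$, in contrast to Corollary 4.7(iii) of MJM.

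## 5. Appendix – Proofs

Write $z=(t,\tau)$, $U_m=tY_m+\tau X_m$, $Z_m=(X_m^2+Y_m^2)^{1/2}$ and $s'=s/(s-1)$. Let $\langle u\rangle$ be the distance from $u$ to $2\pi\mathbb Z$. Put

$$L=\beta_s+\kappa_s,\qquad\mu=L^{1/(s-2)},\qquad r=(\beta_s/L)^{1/s},\qquad\varepsilon=\min(1,\beta_s^{1/s}).$$

Then $\ell_s=r\mu^{s-2}\ge\beta_s$ and $\|Y_m\|_2\le\varepsilon$. Lyapunov's inequality gives $\beta_3^{s-2}\le\beta_s$ and $\kappa_3^{s-2}\le\kappa_s$. We also have

$$r\mu^j\le\varepsilon+\ell_s\quad(1\le j\le s-2),\qquad\beta_s^{1/s}\kappa_3^{s-1}\le\ell_s\quad\text{if }\kappa_3\le1.\tag{5.1}$$

Following Tikhomirov (1980), we use the operator $\mathcal A=\partial_t+t$ and the identity

$$F(t)-e^{-t^2/2}F(0)=\int_0^te^{(u^2-t^2)/2}\mathcal AF(u)\,du.\tag{5.2}$$

Our use of the subadditivity of $D$ is in the spirit of Halász (1977).

**Lemma A.1.** The following hold in any GUM.

(i) $D_I$ is an even subadditive function of $z$, and $D_I^2(t,0)\le t^2EY_I^2$. Moreover $|\Psi_I|\le e^{-D_I^2/2}$ and $|\partial_t\Psi_I|\le CD_Ie^{-D_I^2/2}$.

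(ii) If $|t|\le1/(32\beta_3)$ and $|\tau|\le\tau_0$, then $D^2\ge|z|^2/5$.

(iii) $\sum_m\|Y_m\|_s\|Z_m\|_{(j-1)s'}^{j-1}\le Cr\mu^{j-2}$ for $3\le j\le s$.

(iv) $|\partial_t\Psi_I+\Psi_I\sum_IEY_mU_m|\le Cr\mu|z|^2e^{-D_I^2/2}$. When $I$ contains all cells, the left side is $|\mathcal A\Psi|$.

(v) $\int_{-\pi B}^{\pi B}|\partial_t^j\Psi_I|^2d\tau\le2\pi BQ_I\,EY_I^{2j}$ for $j=0,1$.

**Proof.** (i) Use $1-|\psi_m|^2=\frac12E|e^{iU_m^*}-1|^2$, Minkowski's inequality, and $y\le e^{(y^2-1)/2}$. For the derivative, note that

$$|\partial_t\psi_m|=|EY_m(e^{iU_m}-\psi_m)|\le\|Y_m\|_2(1-|\psi_m|^2)^{1/2}.$$

(ii) We have $D^2=\sum E(1-\cos U_m^*)\ge|z|^2-\frac83(|t|^3\beta_3+|\tau|^3\kappa_3)$. This settles the case $|\tau|\le0.3/\kappa_3$. Otherwise (2.2) holds. With $\phi(u)=u^2\min(1,|u|)$ we have $1-\cos u\ge(u^2-\phi(u))/2$ and $\phi(a+b)\le8\phi(a)+8\phi(b)$. Hence $D^2\ge|z|^2-4(4|t|^3\beta_3+\tau^2/8)\ge|z|^2/2$.

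(iii) For $2\le p\le s$, Lyapunov's inequality gives $\sum EZ_m^p\le C\mu^{p-2}$. Take $p=(j-1)s'$. By Hölder's inequality the sum is at most $C\beta_s^{1/s}\mu^{(p-2)/s'}=Cr\mu^{j-2}$.

(iv) The expression equals

$$\sum_{m\in I}\Psi_{I\setminus m}\big[iEY_m(e^{iU_m}-1-iU_m)+(\psi_m-1)EY_mU_m\big].$$

Each bracket is at most $\frac32|z|^2\|Y_m\|_s\|Z_m\|_{2s'}^2$ in modulus. Apply (i) and (iii).

(v) By Parseval's identity the integral equals $2\pi B\sum_l|E[Y_I^je^{itY_I};\zeta_I=l]|^2$. Apply the Cauchy–Schwarz inequality to each term. □

**Proof of Proposition 2.1.** Where $|\psi_m|\ge1/2$, every derivative of $\ln\psi_m$ of order $j\in[3,s]$ is at most $CEZ_m^j$ in modulus. If it involves $\partial_t$, it is also at most $C\|Y_m\|_s\|Z_m\|_{(j-1)s'}^{j-1}$, by Hölder's inequality. By Lemma A.1(iii), for $1\le j\le s-3$ the coefficients of $\Gamma_{j+2},P_j,G_j,W_j$ are therefore $O(\mu^j)$, and those of their $t$-derivatives are $O(r\mu^j)$.

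For $j\ge1$ we have $W_j(0)=0$ and $\deg W_j\le3j$. Using (5.1), and the inequality $C\sum_{j=1}^{s-3}y^j\le0.1+C'y^{s-2}$ with $y=\mu(1+|t|)^3$, we get

$$|W(t)-1|\le C(\varepsilon+\ell_s)|t|(1+|t|)^C,\qquad|W(t)-1|\le0.1+C\ell_s(1+|t|)^C.\tag{5.3}$$

Let $F_0=\Theta_0-\hat W\Theta_0(0)$. As $F_0(0)=0$, by (5.2) it suffices to show that $|\mathcal AF_0|\le C\ell_se^{-ct^2}$. Lemma A.1(ii),(iv) gives $|\mathcal A\Theta_0|\le Cr\mu e^{-ct^2}$ and $|\Theta_0(0)|\le C$, uniformly in $x$. This settles the cases $s=3$ and $L>1$.

Now let $L\le1$ and put $F=\Psi-e^{-|z|^2/2}\sum_{j\le s-3}P_j$. We claim that on the rectangle of Lemma A.1(ii),

$$|F|\le CLe^{-c|z|^2},\qquad|\mathcal AF|\le CrLe^{-c|z|^2}.\tag{5.4}$$

Let $c_1$ be small. If $|z|>c_1L^{-1/s}$, then $1\le CL|z|^s$, and (5.4) follows from Lemma A.1(ii),(iv) and the bounds on the coefficients.

If $|z|\le c_1L^{-1/s}$, then $|\psi_m-1|\le1/2$ and $\mu|z|\le c_1$. Taylor's formula gives

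$$\ln\Psi=-\frac{|z|^2}2+\sum_{j=3}^{s-1}\Gamma_j+R,\qquad|R|\le CL|z|^s,\qquad|\partial_tR|\le CrL|z|^{s-1}.$$

Put $H(w)=\exp(\sum_{j=1}^{s-3}w^j\Gamma_{j+2}+w^{s-2}R)$. Then

$$e^{|z|^2/2}F=\int_0^1\frac{(1-w)^{s-3}}{(s-3)!}H^{(s-2)}(w)\,dw.$$

The exponent in $H$ is at most $|z|^2/4$ in modulus. Up to factors $C(1+|z|)^C$, its $j$-th $w$-derivative is bounded by $\mu^j$, and the $t$-derivative of the latter by $r\mu^j$, for $0\le j\le s-2$. Up to such factors, therefore, $|H^{(s-2)}|\le Le^{|z|^2/4}$ and $|\partial_tH^{(s-2)}|\le rLe^{|z|^2/4}$. Since $\mathcal AF=e^{-|z|^2/2}\partial_t(e^{|z|^2/2}F)$, this proves (5.4).

Integrate (5.4) over $|\tau|\le\tau_0$. The Gaussian tails beyond $\tau_0$ carry a factor $\tau_0^{2-s}\le CL$. With $G=\sum_{j\le s-3}G_j$, the function $F_1=\Theta_0-e^{-(t^2+x^2)/2}G$ thus satisfies $|F_1(0)|\le CL$ and $|\mathcal AF_1|\le CrLe^{-ct^2}$. Finally,

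$$\mathcal AF_0=\mathcal AF_1+e^{-t^2/2}\big[e^{-x^2/2}(G'-W'G(0))-W'F_1(0)\big].$$

Here $G'-W'G(0)=-\sum W_j'G_l(0)$, summed over $j,l\le s-3$ with $j+l\ge s-2$. So all coefficients of the bracket are $O(rL)=O(\ell_s)$. □

**Lemma A.2.** Let $|t|\le\sqrt M$ and $y=\sqrt M-|t|$. Then

$$|\Theta_1(t)|\le C\min(Be^{-y^2/2},Ke^{-y^2/6}),\qquad|\Theta_1'(t)|\le C\min(Be^{-y^2/4},Ke^{-y^2/12}).$$

**Proof.** By subadditivity $D(t,\tau)\ge y$ on $\mathfrak m$, which gives the bounds with $B$. Now take the partition defining $K$. For each $\tau\in\mathfrak m$, one of its sets has $D_{I_i}^2\ge y^2/3$. Bound the corresponding factor of $\Psi$, or its derivative, by Lemma A.1(i). Integrate the other two factors by the Cauchy–Schwarz inequality and Lemma A.1(v). □

We next turn to regular models. Log-concavity is preserved under convolution. By Theorem 1.1 of Bobkov et al. (2022), the largest atom $Q$ of a log-concave distribution with variance $v$ satisfies

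$$(1+12v)^{-1/2}\le Q\le2(1+4v)^{-1/2}.\tag{5.5}$$

In a regular GUM all $\xi_m$ are unimodal. In model C the sum $\zeta_I$ is log-concave when $\sum_Id_m\ge1$, and

$$\kappa_3\ge\sum EX_m^3=(1+2\rho)/B\ge2/\sqrt d.\tag{5.6}$$

**Lemma A.3.** (i) If $\xi$ is log-concave with variance $v$, then for $p\ge2$,

$$P\{\xi=j\}\le\frac C{\sqrt{1+v}}e^{-c|j-E\xi|/\sqrt{1+v}},\qquad E|\xi-E\xi|^p\le C_pv(1+v)^{p/2-1}.$$

(ii) If $\xi$ is unimodal, $p\ge2$ and $|\theta|\le\pi$, then $E\langle\theta\xi^*\rangle^p\ge c_pE\min(1,|\theta\xi^*|)^p$.

(iii) In a regular GUM with $\kappa_3\le c$ we have $M\ge c\kappa_3^{-2}$ and $K\le2$.

**Proof.** (i) Let $a$ be a mode. Then $P\{\xi=a\pm l\}\le1/l\le Q/e$ for $l=\lceil e/Q\rceil$, so $P\{\xi=a+j\}\le Qe^{1-|j|/l}$. With (5.5) this gives the first bound, and the second for $v\ge1/8$. If $v<1/8$, then $1-Q\le P\{\xi^*\ne0\}\le2v$. Hence $P\{\xi=a+j\}\le(3v)^{|j|}$, which suffices.

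(ii) The level sets of $j\mapsto P\{\xi=j\}$ are nested intervals. The overlap of two nested intervals does not increase as one of them is shifted further in a given direction. Hence $P\{\xi^*=j\}$ is non-increasing in $|j|$ (cf. Hodges and Lehmann (1954) for densities). It is thus enough to consider $|\xi^*|$ uniform on $\{1,\dots,H\}$.

Let $q=\min(\lceil H/2\rceil,\lfloor\pi/|\theta|\rfloor)$. Summing $\langle j\theta\rangle+\langle(j+q)\theta\rangle\ge q|\theta|$ over $0\le j\le H-q$ gives $H^{-1}\sum_{j\le H}\langle j\theta\rangle\ge c\min(1,H|\theta|)$. Now use Jensen's inequality.

(iii) By (ii), $D^2(0,\tau)$ is comparable to a non-decreasing function of $|\tau|\le\pi B$. So $M\ge cD^2(0,0.3/\kappa_3)\ge c\kappa_3^{-2}$. Since $EX_m^2\le\kappa_3^{2/3}\le1/12$, the cells split into three sets with $\operatorname{Var}\zeta_{I_i}\ge B^2/4$. The three sums are log-concave, by (5.6) in model C. Then (5.5) gives $K\le2$. □

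The next lemma sets aside a few large cells, which will supply integrability in $\tau$.

**Lemma A.4.** In a regular GUM with $\kappa_3\le c$ there are disjoint sets $J_1,\dots,J_4$ and a number $\Lambda\ge\kappa_3^{-1}$ with the following properties. Let $J$ be their union, $k=|J|$, let $I$ be the complement of $J$, and put $V(\tau)=\sum_IE\langle\tau X_m^*\rangle^s$. Then

$$Q_{J_i}\le C\Lambda/B,\qquad|\Psi_{J_i}(0,\tau)|\le C\min(1,\Lambda/|\tau|)\quad(|\tau|\le\pi B).\tag{5.7}$$

For $\tau\in\mathfrak m$ and $|t|\le T_s$,

$$D_I^2(t,\tau)\ge cV(\tau),\qquad V(\tau)\ge c\Lambda^2,\qquad V(\tau)\ge c\min\{k,\ \kappa_3^{-2}\ln(c|\tau|/\Lambda)\}.\tag{5.8}$$

**Proof.** Order the cells by decreasing variance. In a log-concave model take $J_i=\{i\}$. In model C take four consecutive initial blocks, closing each as soon as its $d_m$ sum to at least 1. In both cases $\sum_JEX_m^2\le4\kappa_3^{2/3}+\kappa_3^2\le1/32$, using (5.6). Put $\Lambda^{-1}=\sum_IE|X_m|^3$ and $v=\min_i\operatorname{Var}\zeta_{J_i}$.

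For $m\in I$ we have $E|\xi_m-E\xi_m|^3\le C\sqrt{1+v}\operatorname{Var}\xi_m$. In a log-concave model this is Lemma A.3(i). In model C it follows from the Cauchy–Schwarz inequality, because the fourth cumulant is $(1+6\rho(1+\rho))\operatorname{Var}\xi_m$ and $\rho(1+\rho)\le v$. Hence

$$B/\Lambda\le C\sqrt{1+v}.\tag{5.9}$$

With (5.5) this gives the first part of (5.7). The second part follows by summation by parts, since $\zeta_{J_i}$ is unimodal.

On $\mathfrak m$ inequality (2.2) fails. Hölder's inequality and Lemma A.3(ii) give

$$\frac1{16}\le\sum_IEX_m^{*2}\min(1,|\tau X_m^*|)\le C\Big(\sum_IE|X_m|^{2s'}\Big)^{1/s'}V^{1/s}\le C\Lambda^{-2/s}V^{1/s}.$$

The last step interpolates between the second and third moments. Thus $V\ge c\Lambda^2\ge c\kappa_3^{-2}$.

Next, $D_I^2\ge c\sum_IE\langle U_m^*\rangle^s$. Minkowski's inequality and subadditivity therefore give the two bounds

$$D_I^{2/s}(t,\tau)\ge c\,(V^{1/s}-2|t|\beta_s^{1/s}),\qquad D_I(t,\tau)\ge c\sqrt V-|t|.$$

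We have $T_s\le c_0\max\{(\beta_s\kappa_3^2)^{-1/s},\kappa_3^{-1}\}$. For small $c_0$, one of the two bounds yields $D_I^2\ge cV$.

The last inequality in (5.8) is clear if $k=4$. If $k>4$, we are in model C with $d_k<1$, and so $v<2\rho(1+\rho)$. Put $\theta=\tau/B$ and $y=4\rho(1+\rho)\sin^2(\theta/2)$. By (5.9), $\tau^2/\Lambda^2\le C(1+y)$. If $y<1$, the logarithm in (5.8) is negative for small $c$, so let $y\ge1$.

The function $a(\theta)=E\cos\theta\xi_m^*=(1+y)^{-d_m}$ satisfies $a(2\theta)\ge(1+4y)^{-d_m}\ge a(\theta)^3$. For $w=1-\cos\theta\xi_m^*$ it follows that

$$Ew^2=2(1-a(\theta))-\tfrac12(1-a(2\theta))\ge\tfrac12Ew.$$

By log-convexity of moments, $Ew^s\ge2^{1-s}Ew\ge c\min(1,d_m\ln(1+y))$. Now $w\le\langle\theta\xi_m^*\rangle$, and $d_m\le d_k$ on $I$. Therefore $V\ge cd\min(1/d_k,\ln(1+y))$. It remains to use $d\ge kd_k$ and (5.6). □

**Proof of Proposition 2.2.** We use the notation of Lemma A.4. All $t$-integrals are over $|t|\le T_s$. Note that $T_s\varepsilon\le\Lambda$. Fix $\tau\in\mathfrak m$.

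Let $t_0$ minimize $D(\cdot,\tau)$ on $[-T_s,T_s]$. Then

$$2D(t,\tau)\ge D(t,\tau)+D(t_0,\tau)\ge D(t-t_0,0)\ge|t-t_0|/\sqrt5,$$

so $\int e^{-D^2/4}dt\le C$. The same holds for $D_I$ if $k\varepsilon^2\le1/10$, because $D_I^2(t,0)\ge D^2(t,0)-k\varepsilon^2t^2$. If $k\varepsilon^2>1/10$, then $T_s\le Ck\Lambda$. With (5.8) we obtain in all cases

$$\int e^{-D^2/2}dt\le Ce^{-cV},\qquad\int e^{-D_I^2/2}dt\le Ck\Lambda e^{-cV}.\tag{5.10}$$

Put $\bar\varepsilon=\varepsilon+\ell_s$. By (2.1), $|t-\sum_IEY_mU_m|\le Ck\varepsilon|z|$. Lemma A.1(iv) and (5.1) then give

$$|\mathcal A\Psi|\le C\bar\varepsilon|z|^2e^{-D^2/2},\qquad|\mathcal A\Psi_I|\le Ck\bar\varepsilon|z|^2e^{-D_I^2/2},$$

since $|\tau|\ge1$. Let $F=\Psi(t,\tau)-e^{-t^2/2}\Psi(0,\tau)$, and define $F_I$ likewise. The weight $\int_{|u|}^\infty e^{(u^2-t^2)/2}dt/t$ is integrable near $u=0$ and is at most $u^{-2}$. So (5.2), (5.8), (5.10) and Fubini's theorem give

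$$\int|F|\frac{dt}{|t|}\le C\bar\varepsilon\tau^2e^{-cV},\qquad\int|F_I|\frac{dt}{|t|}\le C\bar\varepsilon k^2\Lambda\tau^2e^{-cV}.\tag{5.11}$$

Split $\mathfrak m$ according to the last inequality in (5.8). On the part where $V\ge c\kappa_3^{-2}\ln(c|\tau|/\Lambda)$, we have $e^{-cV}\le Ce^{-c'\Lambda^2}\min(1,\Lambda/|\tau|)^4$, provided $\kappa_3$ is small enough. By (5.11) this part contributes at most $C\bar\varepsilon\Lambda^3e^{-c'\Lambda^2}$.

On the remaining part $V\ge c(k+\Lambda^2)$. There we write

$$F=\Psi_J(0,\tau)F_I+(\Psi_J(t,\tau)-\Psi_J(0,\tau))\Psi_I(t,\tau).$$

Put $b=\min(1,\Lambda/|\tau|)$ and $e_i=\Psi_{J_i}(t,\tau)-\Psi_{J_i}(0,\tau)$. Expanding the product of the four factors and using (5.7), we get

$$|F|\le Cb^4|F_I|+C\sum_{i=1}^4\big(b^3|e_i|+|e_i|^2\big)|\Psi_I|.$$

Here $|e_i|\le k\varepsilon|t|$. Also $|e_i|^2\le|t|\,q_i(\tau)$, where $q_i(\tau)=\int|\partial_t\Psi_{J_i}|^2dt$. By Lemma A.1(v) and (5.7),

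$$\int_{\mathfrak m}q_i\,d\tau\le CT_s\Lambda k\varepsilon^2\le Ck\Lambda^2\varepsilon.$$

Integrate first in $t$, using (5.10) and (5.11), and then in $\tau$. This part contributes at most $C\bar\varepsilon k^2\Lambda^4e^{-c(k+\Lambda^2)}$.

The total is at most $C\bar\varepsilon e^{-c\Lambda^2}\le C\bar\varepsilon\kappa_3^{s-1}\le C\ell_s$, by (5.1). □

**Proof of Theorems 3.1 and 3.2(a).** The first steps apply to any GUM. We have the classical estimate $|\Psi(0,\tau)-e^{-\tau^2/2}|\le16\kappa_3|\tau|^3e^{-\tau^2/3}$ for $|\tau|\le1/(4\kappa_3)$ (Petrov (1995), Chapter 5). With Lemma A.1(ii) it gives $\Theta_0(0)=e^{-x^2/2}+O(\kappa_3)$. So $\Theta(0)\ge c$ if $\kappa_3$ and $|\Theta_1(0)|$ are small. In that case Proposition 2.1 and (5.3) give, for $|t|\le1/(32\beta_3)$,

$$|\varphi(t)-\hat W(t)|\le C(\ell_s+\varepsilon|\Theta_1(0)|)\,|t|e^{-ct^2}+C|\Theta_1(t)-e^{-t^2/2}\Theta_1(0)|.\tag{5.12}$$

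By (5.3), $\mathbb W^{(s)}$ and its derivative are bounded by $C(1+\ell_s)$, and

$$\int_{|t|\ge a}|\hat W|\,dt\le C(e^{-a^2/2}+\ell_s),\qquad a\ge0.\tag{5.13}$$

Now let the GUM be regular. We may assume that $\ell_s$ is small, so that $T_s\ge1$. Lemmas A.2 and A.3(iii) give $|\Theta_1(0)|\le Ce^{-c/\kappa_3^2}$. By (5.1), (5.12) and Proposition 2.2,

$$\int_{|t|\le T_s}|\varphi-\hat W|\frac{dt}{|t|}\le C\ell_s.$$

Also $e^{-T_s^2/2}\le CT_s^{-s}\le C(\beta_3^s+\beta_s^{1/s}\kappa_3^{s-1})\le C\ell_s$. Esseen's smoothing inequality with cut-off $\max(T_s,\ell_s^{-1})$, together with (5.13), proves Theorem 3.1. For Theorem 3.2(a) use the cut-off $T_3\ge c/\ell_3$. □

The same argument can be applied to $\Theta$ without dividing by $\Theta(0)$. For $s=3$ both propositions are uniform in $x$, and $\Theta(0)\le C$ by (5.5). Hence in a regular GUM with $\kappa_3\le c$,

$$\sup_{u,j}\big|P\{Y\le u,\zeta=j\}-\Phi(u)P\{\zeta=j\}\big|\le C\ell_3/B,\tag{5.14}$$

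with absolute constants.

**Proof of Theorem 3.2(b).** Constants now depend on $\delta$. By (5.14) we may assume that $\kappa_3>c$. We may then also assume that $\varepsilon=\beta_3^{1/3}$ is small, and it suffices to prove

$$P\{Y\le u,\zeta=n\}=\Phi(u)P\{\zeta=n\}+O(\varepsilon/B).\tag{5.15}$$

Since $B\ge\delta$, Lemma A.3(i) gives $\kappa_3\le C$. Order the cells by decreasing variance $v_m$, and let $c_1$ be a small absolute constant.

*Case 1: $1+v_2\le c_1\delta B^2$.* The cells $I=\{2,\dots,N\}$ have total variance at least $\delta B^2$. By Lemma A.3(i) their own ratio $\kappa_3$ is at most an absolute multiple of $\sqrt{c_1}$. On $I$ write $Y_m=a\tilde Y_m+bX_m$, where $\sum_IE\tilde Y_m^2=1$ and $\sum_IEX_m\tilde Y_m=0$. By (2.1), $b=O(\varepsilon)$, $a=1+O(\varepsilon^2)$ and $\sum_IE|\tilde Y_m|^3=O(\varepsilon^3)$.

Apply (5.14) to the $\tilde Y_m$. Lemma A.3(i) gives $(1+|j-E\zeta_I|/B)P\{\zeta_I=j\}\le C/B$. Hence, uniformly in $u$ and $j$,

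$$P\{Y_I\le u,\zeta_I=j\}=\Phi(u)P\{\zeta_I=j\}+O(\varepsilon/B).$$

Conditioning on $(Y_1,\xi_1)$ gives (5.15), because $Q_IE|Y_1|\le C\varepsilon/B$.

*Case 2: $1+v_2>c_1\delta B^2$.* Now $Q_{\{1\}},Q_{\{2\}}\le C/B$. Let $I=\{3,\dots,N\}$. The events $\{Y\le u\}$ and $\{Y_I\le u\}$ can differ only if $|Y_I-u|\le2|Y_i|$ for $i=1$ or $i=2$. By the classical Berry–Esseen inequality for $Y_I$,

$$P\{|Y_I-u|\le2|Y_1|,\ \zeta=n\}\le Q_{\{2\}}P\{|Y_I-u|\le2|Y_1|\}\le C\varepsilon/B,$$

and likewise for $Y_2$. So we may replace $Y$ by $Y_I$ in (5.15).

Put $H(j)=BP\{\xi_1+\xi_2=n-j\}$, and let $\nabla$ be the forward difference. By unimodality of $\xi_1$ and $\xi_2$,

$$|H|\le C,\qquad|\nabla H|\le C/B,\qquad\sum_j|\nabla^2H(j)|\le C/B.$$

Define

$$F(t)=Ee^{itY_I}H(\zeta_I),\qquad F_1(t)=Ee^{itY_I}\nabla H(\zeta_I),\qquad H_m(j)=Ee^{itY_{I\setminus m}}H(j+\zeta_{I\setminus m}).$$

Then $F'=i\sum_IEY_me^{itY_m}H_m(\xi_m)$, and the term $m=3$ is $O(\varepsilon)$.

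For $m\ge4$ we have $v_m\le v_I/2$, where $v_I=\operatorname{Var}\zeta_I$. Hence $|\nabla^2H_m|\le\vartheta:=C/(B\sqrt{1+v_I})$, by (5.5). Also $F=Ee^{itY_m}H_m(\xi_m)$ and $F_1=Ee^{itY_m}\nabla H_m(\xi_m)$. Expanding $H_m(\xi_m)$ around an independent copy of $\xi_m$, and using $EY_m=0$, we get

$$EY_mH_m(\xi_m)=BF_1EX_mY_m+O\big(|t|\|Y_m\|_3^2\|X_m\|_3+\vartheta\|Y_m\|_3\|\xi_m^*\|_3^2\big).$$

Since $H_m(\xi_m)=F+O(|X_m|+E|X_m|+|t|E|Y_m|)$, we also have

$$EY_m(e^{itY_m}-1)H_m(\xi_m)=itF\,EY_m^2+O\big(|t|\|Y_m\|_3^2\|X_m\|_3+t^2\|Y_m\|_3^3\big).$$

Sum over $m\ge4$. Over this range (2.1) gives $\sum EX_mY_m=O(\varepsilon)$ and $\sum EY_m^2=1+O(\varepsilon^2)$. Hölder's inequality and Lemma A.3(i) give $\sum\|Y_m\|_3\|\xi_m^*\|_3^2\le C\varepsilon(1+v_I)$. Therefore

$$|\mathcal AF|\le C(\varepsilon+|t|\varepsilon^2+t^2\varepsilon^3)\le C\varepsilon,\qquad|t|\le1/\varepsilon.$$

By (5.2), $|F(t)-e^{-t^2/2}F(0)|\le C\varepsilon\min(|t|,1/|t|)$ in this range. Now $F$ is the Fourier transform of the measure $BP\{Y_I\in\cdot\,,\zeta=n\}$, so the smoothing inequality gives (5.15). □

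**Proof of Theorem 3.3.** *The case $\beta\le\kappa$.* Put $k=\lceil C\kappa^{-2/(s-2)}\rceil$ and $\alpha=c(\beta/k)^{1/s}$, with $C$ large and then $c$ small. Then $k\alpha^2\le1$ and $\ell\asymp\alpha k^{(3-s)/2}$. Take $k$ large cells with $\xi_m\sim Poi(\lambda)$ and $H^2$ small cells with $\xi_m\sim Poi(1)$. The integer $H$ is large in terms of $k$ and $\alpha$, and then the integer $\lambda$ tends to infinity. In the limit $\kappa_j\asymp k^{1-j/2}$, so that $\kappa_s\le\kappa$.

(a) Let $n=E\zeta$ and $q=\lfloor\alpha H\rfloor$. Take $f_m(y)=y$ in the small cells and $f_m(y)=y\bmod q$ in the large ones. Then $R_N\equiv n\pmod q$.

In a large cell $\xi_m\bmod q$ tends to the uniform law exponentially fast in $\lambda$. Hence $\operatorname{cov}(f_m(\xi_m),\xi_m)=\lambda E(f_m(\xi_m+1)-f_m(\xi_m))\to0$, and so $\gamma B\to0$. It follows that

$$\sigma^2\to H^2+k(q^2-1)/12\asymp H^2,\qquad\beta_3\le C(H^{-1}+k\alpha^3)\le\beta.$$

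By Theorem 3.2(a), $P\{|S|\le2\}\ge1/2$. But $S$ takes at most $C/\alpha$ values in $[-2,2]$. One of them has probability at least $c\alpha\asymp\ell$.

(b) Apply Theorem 3.1 of order $s+1$. All norms on polynomials of degree at most $3s$ are equivalent, so

$$\Delta^{(s)}\ge c\|W_{s-2}\|-C\ell_{s+1}-\chi(T_{s+1},\infty),\tag{5.16}$$

where $\|\cdot\|$ is the largest modulus of a coefficient.

Let $\mathrm{He}_j$ be the monic Hermite polynomials. In the large cells take $f_m(y)=\alpha\,\mathrm{He}_{s-1}((y-\lambda)/\sqrt\lambda)$. In the small cells take independent $N(0,H^{-2})$ r.v.s that do not depend on $y$. Choose $n$ so that $x$ tends to a fixed $x_*\in(0,1)$ with $\mathrm{He}_{s-1}(x_*)\ne0$.

In the limit $\gamma B=0$, $\sigma\asymp1$ and $\beta_j\asymp k\alpha^j$ for $3\le j\le s+1$, so that $\beta_s\le\beta$. Moreover $\Gamma_j(0,\tau)=0$ for $j\ge3$, and

$$\partial_t\Gamma_s(0,\tau)=ik\alpha\sigma^{-1}(i\tau/\sqrt k)^{s-1}.$$

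Hence $|W_{s-2}'(0)|\to\sigma^{-1}\alpha k^{(3-s)/2}|\mathrm{He}_{s-1}(x_*)|\asymp\ell$, while $\ell_{s+1}\le C\ell/\sqrt k$. Finally $|\varphi(t)|\le e^{-ct^2}$ and $T_s,T_{s+1}\ge c/\alpha$. So both integrals $\chi$ are at most $Ce^{-c/\alpha^2}\le C\ell/\sqrt k$. As $k$ is large, (5.16) gives the claim.

*The case $\beta>\kappa$.* Take equiprobable cells with $\upsilon=n=N\to\infty$, and put $k=\lceil C\beta^{-2/(s-2)}\rceil$. For (a) let $R_N=\eta_1+\dots+\eta_k$. Then $\beta_3\le\beta$, and $R_N$ tends in law to $Poi(k)$, which has an atom of order $k^{-1/2}\asymp\ell$.

For (b) let $k$ kernels be independent standard exponential r.v.s that do not depend on $y$, and let the others vanish. Then $\beta_s\le\beta$, and $W_{s-2}$ is the classical Edgeworth polynomial, with leading coefficient of order $k^{1-s/2}\asymp\ell$. Again $\ell_{s+1}\le C\ell/\sqrt k$. Both integrals $\chi$ are $O(e^{-ck})$, since $|\varphi(t)|=(1+t^2/k)^{-k/2}$ and $T_s,T_{s+1}\ge c\sqrt k$. Apply (5.16). □

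**Proof of Theorem 3.4.** The last assertion is Lemma A.3(iii). Put $\vartheta=\ell_s+\mathcal E$. We have $B\ge1$, and $K\ge c$ by Chebyshev's inequality. Hence $e^{-T^2/2}\le C\vartheta$.

The two left sides are trivially at most $C(1+\ell_s)$ and $C(1+\ell_s+T)+\bar\chi(T,\pi\sigma/h)$. This settles the case $T\le1$. It also settles the case $|\Theta_1(0)|\ge c$, in which Lemma A.2 gives $\mathcal E\ge ce^{M/8}\ge c(1+T)$.

In the remaining case, (5.12) and Lemma A.2 give

$$\sup_{|t|\le T}|\varphi-\hat W|+\int_{|t|\le T}|\varphi-\hat W|\,(1+|t|^{-1})\,dt\le C\vartheta.$$

For $|t|\le1$ we have used here the bound on $\Theta_1'$, with $y^2\ge M/2-1$. The smoothing inequality and (5.13) prove the first assertion.

Put $t_1=\pi\sigma/h$. The second assertion follows from the inversion formula and (5.13), once we know that $e^{-t_1^2/2}\le C\vartheta$. Let $t_2^2=t_1^2+2$. If $t_2\ge T$, this bound is clear. Otherwise, since $|\varphi|$ is even with period $2t_1$, we have $|\varphi(t_2)|=|\varphi(t_3)|$ for some $t_3\in[0,t_1]$. Then (5.3) gives $0.9e^{-t_1^2/2}\le1.1e^{-1}e^{-t_1^2/2}+C\vartheta$, as required. □

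**Proof of Theorem 4.2.** In model B we may assume $\upsilon\le1/2$, replacing $\xi_m$ by $\omega_m-\xi_m$ if necessary. The first four cumulants give $Eg_1^2=2av^2$, where $a$ equals $1$, $1-1/\omega_1$ and $1+1/d_1$ in the three models. Thus $\sigma\asymp\sqrt N\,v$.

If $v>100$, Lemma A.3(i) gives $E|g_1|^s\le Cv^s$. If $v\le100$, the factorial moment of order $j$ is $O(v^j)$. Then $g_1=\xi_1(\xi_1-1)+O(v)\xi_1+O(v^2)$, so $E|g_1|^s\le Cv^2$. In both cases $\beta_s+\kappa_s\le C\nu^{1-s/2}$, $T\ge c\sqrt\nu$ and $\mathcal E\le2e^{-c\nu}$.

By Theorem 3.4 it remains to show that $\bar\chi=\bar\chi(T,\pi\sigma/2)\le Ce^{-c\nu}$. Put $\psi(\alpha,\theta)=E\exp\{i\alpha\binom{\xi_1}2+i\theta\xi_1\}$. Bartlett's formula gives

$$\bar\chi\le C\sigma B\iint|\psi|^N\,d\alpha\,d\theta,\tag{5.17}$$

where the integral is over $c\min(1,1/v)\le|\alpha|\le\pi$ and $|\theta|\le\pi$.

If $v\le100$, then $P\{\xi_1=j\}\ge cv^j$ for $j=0,1,2$. Hence

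$$1-|\psi|^2\ge c(v\theta^2+v^2\langle\alpha+2\theta\rangle^2)\ge c'(v\theta^2+v^2\alpha^2),$$

and $\bar\chi\le C\sigma e^{-cNv^2}\le Ce^{-c'\nu}$.

Let $v>100$ and $H=\lfloor\sqrt v/6\rfloor$. By Chebyshev's inequality, the interval on which $P\{\xi_1=j\}>1/(20\sqrt v)$ has probability at least $1/2$. By (5.5) it contains at least $3H$ points. Put $F(j)=\alpha\binom j2+\theta j-\arg\psi$. Then $1-|\psi|=E(1-\cos F(\xi_1))$, and Weyl differencing gives

$$F(j+a+b)-F(j+a)-F(j+b)+F(j)=\alpha ab.$$

Averaging over the first $H$ points $j$ of the interval, we get $1-|\psi|\ge c\langle\alpha ab\rangle^2$ for all $1\le a,b\le H$. In (5.17) we have $|\alpha|\ge c/H^2$, so there are powers of two $a,b\le H$ with $c'\le|\alpha|ab\le\pi$. Thus $|\psi|\le1-c$ in (5.17).

We claim that the integral of $|\psi|^8$ over $[-\pi,\pi]^2$ is $O(v^{-3/2})$. Since $\sigma B\asymp Nv^{3/2}$, this gives $\bar\chi\le CNe^{-cN}$ and completes the proof.

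The claim is a form of the classical quadratic mean value estimate, and we include the count. The integral is $4\pi^2$ times the probability that eight independent copies of $\xi_1$ solve the translation-invariant system

$$\sum_{i\le4}(y_i-y_i')=\sum_{i\le4}(y_i^2-y_i'^2)=0.$$

With $u=y-y'$ and $w=y+y'$, this reads $\sum u_i=0$ and $u\cdot w=0$. We count solutions with $|u|,|w|\le R$.

The case $u=0$ gives $O(R^4)$ solutions. Otherwise $u$ is one of $O(R/|u_0|)$ multiples of a primitive vector $u_0$. The lattice $u_0^\perp\cap\mathbb Z^4$ has covolume $|u_0|$ and three independent vectors of length $O(R)$. So there are $O(R^3/|u_0|)$ choices of $w$. Summing $R^4|u_0|^{-2}$ over the three-dimensional lattice $\sum u_i=0$ gives $O(R^5)$ solutions in all.

By the tail bound in Lemma A.3(i), the probability is therefore at most $C\sum_{j\ge1}v^{-4}e^{-cj}(j\sqrt v)^5\le Cv^{-3/2}$. □
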